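\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{example}{Example}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Topological classification of Hamiltonian $S^1$-manifolds]{Topological classification of Hamiltonian $S^1$-manifolds with minimal fixed sets}
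\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an effective Hamiltonian circle action on a compact symplectic $2n$-manifold $M$ with exactly two fixed components, of dimensions $2i$ and $2j$, where $i+j+1=n$. Li, Olbermann and Stanley proved that there are finitely many such manifolds up to equivariant diffeomorphism, and asked whether they are all standard. We study this question in the topological category. For semifree actions, we show that the fixed point set determines $M$ up to equivariant homeomorphism. There are at most four types for each pair $(i,j)$, and only the linear action on $\CP^n$ occurs unless $i$ or $j$ lies in one of the intervals $[2^r,\,3\cdot 2^{r-1}-2]$. For actions which are not semifree, we show that $M$ is homeomorphic to the complex quadric in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The moment map of a Hamiltonian circle action on a compact symplectic manifold $(M,\omega)$ is a perfect Morse--Bott function, so the fixed point set controls much of the topology of $M$. It also cannot be too small: summing over the fixed components $F$, one has
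$$\sum_F\bigl(\dim(F)+2\bigr)\ \geq\ \dim(M)+2 .$$
One expects very few manifolds to attain equality. We consider the case of equality with the least possible number of components.

\begin{assumption}\label{conditions}
The circle acts effectively and in a Hamiltonian way on the compact symplectic manifold $(M^{2n},\omega)$. The fixed point set has two components $X$ and $Y$, with
$$\dim(X)=2i,\qquad \dim(Y)=2j,\qquad i+j+1=n .$$
\end{assumption}

The known examples are $\CP^n$ and, for odd $n\geq 3$, the Grassmannian $\Gt_2(\R^{n+2})$ of oriented two-planes. Li and Tolman \cite{LT} proved that $M$ always has the cohomology ring and Chern classes of one of them. Li, Olbermann and Stanley \cite{LOS}, building on work of K.~Wang \cite{Wa}, proved that $M$, $X$ and $Y$ are simply connected, and that each dimension contains finitely many such $M$ up to equivariant diffeomorphism. They asked whether $M$ must be one of the examples.

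The answer is yes if $M$ is K\"ahler and the action is holomorphic \cite{Li}, if $X$ or $Y$ is a point \cite{D}, and for semifree actions in dimension six \cite{G}. For actions which are not semifree, $M$ is known to be diffeomorphic to $\Gt_2(\R^5)$ when $n=3$, and homeomorphic to $\Gt_2(\R^{n+2})$ when $n=5$ or $7$ \cite{LOS}. For larger $n$, even its homotopy type was left open there.

In this paper we replace finiteness by a classification, in the topological category. Our first result says that, for semifree actions, the normal bundles of $X$ and $Y$ and the way in which they are glued together play no role.

\begin{theorem}\label{A}
Two manifolds which satisfy Assumption~\ref{conditions} with semifree actions are $S^1$-equivariantly homeomorphic if and only if their fixed point sets are homeomorphic.
\end{theorem}

The homeomorphism type of each fixed component is in turn determined by a single Kervaire invariant. This invariant vanishes unless the complex dimension of the component belongs to the set
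$$\E=\bigcup_{r\geq 2}\{k\in\Z \mid 2^r\leq k\leq 3\cdot 2^{r-1}-2\}=\{4,\ 8,9,10,\ 16,\dots,22,\ 32,\dots\}.$$

\begin{theorem}\label{B}
Let Assumption~\ref{conditions} hold, and let the action be semifree.
\begin{enumerate}
\item For given $i$ and $j$, there are at most four possibilities for $M$ up to $S^1$-equivariant homeomorphism.
\item If neither $i$ nor $j$ lies in $\E$, or if $\min(i,j)\leq 1$, then $M$ is $S^1$-equivariantly homeomorphic to $\CP^n$ with a linear action. In particular, this holds whenever $\dim(M)\leq 12$.
\end{enumerate}
\end{theorem}

For the remaining actions we identify the manifold with no restriction on the dimension.

\begin{theorem}\label{C}
Let Assumption~\ref{conditions} hold, and suppose that the action is not semifree. Then $M$ is homeomorphic to $\Gt_2(\R^{n+2})$.
\end{theorem}

\begin{remark}
These results fall short of a full answer to the question in \cite{LOS}. We produce homeomorphisms, and not diffeomorphisms or symplectomorphisms. The homeomorphism in Theorem~\ref{C} is not claimed to be equivariant. We do not know whether the additional types allowed by Theorem~\ref{B}(1) occur. See Section~\ref{discussion}.
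\end{remark}

\section{On our results}

We recall the examples and the earlier results that we need, and then describe the proofs. Throughout, $H$ is the hyperplane line bundle on a complex projective space, and $\nu_N$ is the stable normal bundle of a manifold $N$.

\begin{example}[A]
Let the circle act on $\C^{i+1}\oplus\C^{j+1}$ with weight $0$ on the first summand and weight $1$ on the second. The induced action on $\CP^n$ is semifree, with fixed components $\CP^i$ and $\CP^j$. This is the linear action of Theorem~\ref{B}.
\end{example}

\begin{example}[B]
For $n=2i+1\geq 3$, identify $\Gt_2(\R^{n+2})$ with the quadric
$$Q=\{[t:z:w]\in\PP(\C\oplus\C^{i+1}\oplus\C^{i+1})\mid t^2=z\cdot w\},$$
and let the circle act with weights $0,1,-1$ on $t,z,w$. There are two fixed copies of $\CP^i$, and $\Z_2$ fixes the hypersurface $t=0$. Forgetting $t$ gives a double branched cover $\pi_0\colon Q\to\CP^n$.
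\end{example}

\begin{theorem}[\cite{LT}, \cite{LOS}]\label{known}
Under Assumption~\ref{conditions}, $M$ is simply connected, and there are homotopy equivalences $X\to\CP^i$ and $Y\to\CP^j$ which preserve Pontryagin classes. If the action is not semifree, then $i=j\geq 1$,
$$H^*(M;\Z)=\Z[x,y]/(x^{i+1}-2y,\ y^2)\quad\text{and}\quad c(M)=\frac{(1+x)^{n+2}}{1+2x},$$
where $\deg(x)=2$. In that case the only finite nontrivial stabilizer is $\Z_2$. Its fixed set $Z$ has codimension $2$, and the Euler class of the normal bundle of $Z$ restricts to a generator of $H^2(X;\Z)$.
\end{theorem}

In Section~\ref{normal} we show that a smooth homotopy $\CP^k$ with standard Pontryagin classes has at most one nonzero smooth Kervaire class, and none if $k\notin\E$. The proof follows Browder's analysis of the Kervaire invariant \cite{Br}, combined with an induction which halves degrees, in the spirit of Kameko's squaring operation. Vanishing theorems for such invariants go back to Stolz \cite{St} and Kitada \cite{Ki}. We give a proof because we need this particular range.

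We prove Theorem~\ref{A} in Section~\ref{proofA}. A regular reduced space $P$ is a projective bundle over both $X$ and $Y$, and is homotopy equivalent to $\CP^i\times\CP^j$. Its Kervaire invariants are indexed by the submanifolds $\CP^a\times\CP^b$ with $a+b$ odd. The main observation is that the projection to $X$ computes those with $a<b$, and the projection to $Y$ computes those with $a>b$. As $a\neq b$, this accounts for all of them. Block surgery and coning then give the equivariant homeomorphism. Theorem~\ref{B} follows in Section~\ref{proofB}.

We prove Theorem~\ref{C} in Section~\ref{proofC}. The quotient $M/\Z_2$ is a homotopy $\CP^n$, and its only possible Kervaire class dies on the double branched cover. As in \cite{LOS} and \cite{FW}, we conclude with Kreck's modified surgery, but no bordism group has to be computed.

\section{Normal invariants of homotopy complex projective spaces}\label{normal}

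In this section, cohomology has coefficients in $\F_2$ unless others are shown.

\subsection{Facts from surgery theory}

Write $\eta(f)\in[N,G/\Top]$ for the normal invariant of a homotopy equivalence $f\colon N'\to N$. It is rationally trivial exactly when $f$ preserves rational Pontryagin classes. For a stable bundle $\xi$, put $v(\xi)=\Sq^{-1}w(-\xi)$. Then $v(N)=v(\nu_N)$ is the total Wu class of $N$.

We use Sullivan's description of $G/\Top$; see \cite{MM}. There is a class $\kappa=\sum_{a\geq 1}\kappa_{4a-2}\in H^*(G/\Top)$ such that, for $N$ closed and oriented of dimension $2$ modulo $4$, the Kervaire surgery obstruction of $\eta\colon N\to G/\Top$ is
\begin{equation}\label{sullivan}
c(\eta)=\langle v(N)^2\,\eta^*\kappa,\,[N]\rangle .
\end{equation}
Together with certain classes in $H^{4a}(G/\Top;\Z_{(2)})$, the $\kappa_{4a-2}$ give an equivalence from the $2$-localization of $G/\Top$ to a product of Eilenberg--MacLane spaces. Away from $2$, the space $G/\Top$ is equivalent to $BO$. If a finite complex has only even cells, then its integral cohomology and its group $KO[\frac12]$ are torsion free. We obtain the following.

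\begin{lemma}\label{detect}
A rationally trivial map $\eta$ from a finite complex with only even cells to $G/\Top$ is determined up to homotopy by $\eta^*\kappa$.
\end{lemma}

For $\eta\colon\CP^i\times\CP^j\to G/\Top$ and $a+b$ odd, let $s_{a,b}(\eta)$ be the Kervaire obstruction of the restriction of $\eta$ to $\CP^a\times\CP^b$. By \eqref{sullivan}, it is the coefficient of $x^ay^b$ in $\eta^*\kappa$, plus a combination of coefficients of lower degree. So these \emph{splitting invariants} determine $\eta^*\kappa$. On a single projective space we write $s_a(\eta)$, and we abbreviate $s_a(\eta(f))$ to $s_a(f)$.

For \emph{smooth} normal invariants, Brumfiel, Madsen and Milgram \cite{BMM} proved that \eqref{sullivan} also holds with $\kappa$ replaced by a class in $H^*(G/O)$ which is concentrated in the degrees $2^{r+1}-2$. Since $v(\CP^{2^r-1})=1$, this has the following consequence.

\begin{lemma}\label{bmm}
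There are universal linear formulas which express the invariant $s_a$ of a smooth normal invariant on $\CP^k$ in terms of the invariants $s_{2^r-1}$ with $2^r-1\leq a$.
\end{lemma}

Let $q$ be odd. Let $BO\langle v_{q+1}\rangle$ be the homotopy fiber of the Wu class $v_{q+1}\colon BO\to K(\Z_2,q+1)$, and let $\W$ be its Thom spectrum.

\begin{proposition}[Browder \cite{Br}, Brown \cite{Bn}]\label{brown}
There is a homomorphism $K\colon\pi_{2q}\W\to\Z_8$ with the following property. Let $\xi$ be a stable vector bundle over $B$ with $v_{q+1}(\xi)=0$. Choose a lift of $\xi$ to $BO\langle v_{q+1}\rangle$, and let $\mu\colon T\xi\to\W$ be the induced map of Thom spectra. Let $N\subset B$ be a closed oriented $2q$-manifold with $H^q(N)=0$, and let $V\to N$ be a smooth normal map of degree one, covered by $\nu_V\to\xi$. Then $K(\mu_*[V])$ is $4$ times its Kervaire obstruction.

In particular, the obstruction depends only on the bordism class $[V]\in\pi_{2q}T\xi$.
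\end{proposition}

Let $\A$ be the mod $2$ Steenrod algebra. The next lemma isolates what we need from the argument of \cite{Br}.

\begin{lemma}\label{tower}
Let $T$ be a finite spectrum and $\mu\colon T\to\W$ a map. Suppose that $H^*MO\to H^*T$ factors through a map of $\A$-modules $\iota\colon\F_2\to H^*T$. Let $\alpha\in\pi_{2q}T$ have Adams filtration at least $2$, and let it be represented by $\psi\in\Ext_\A^{2,2q+2}(H^*T,\F_2)$. If $\iota^*\psi=0$, then $\mu_*\alpha=0$.
\end{lemma}

\begin{proof}
Put $K_m=K(\Z_2,m)$. The fiber of $BO\langle v_{q+1}\rangle\to BO$ is $K_q$. The cofiber of $\Sigma K_q\to K_{q+1}$ is $(2q+1)$-connected, and its next integral homology group is $\Z_2$. Applying this map fiberwise over $BO$ and passing to Thom spectra gives Browder's cofiber sequences
$$\W_1\to\W\to MO,\qquad \W_2\to\W_1\to\Sigma^{-1}MO\wedge K_{q+1},$$
where $\W_2$ is $(2q-1)$-connected and $\pi_{2q}\W_2=\Z_2$.

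Both $MO$ and $MO\wedge K_{q+1}$ are sums of mod $2$ Eilenberg--MacLane spectra. Let $C_0$ and $C_1$ be their cohomology modules, and let $C_2$ be free on the fundamental class of $\W_2$, placed in degree $2q+2$. The connecting maps make $C_2\to C_1\to C_0$ a complex of free $\A$-modules.

The map $\mu$ extends to a map from an Adams tower $T\leftarrow T_1\leftarrow T_2$ to the tower $\W\leftarrow\W_1\leftarrow\W_2$. This induces a chain map $\varphi$ from $C_\bullet$ to a free resolution of $H^*T$. Lift $\alpha$ to $T_2$, and regard $\psi$ as the cocycle given by this lift. The image of the lift in $\pi_{2q}\W_2=\Z_2$ is the value of $\psi\varphi$ on the generator of $C_2$.

By the comparison theorem for resolutions, $\varphi$ is chain homotopic to a map which factors through a free resolution of $\F_2$. As $\iota^*\psi=0$, it follows that $\psi\varphi=\lambda d$ for some module map $\lambda\colon C_1\to\Sigma^{2q+2}\F_2$. Such a map is an element of $\pi_{2q+2}(MO\wedge K_{q+1})$, and $\lambda d$ is its image under the connecting homomorphism to $\pi_{2q}\W_2$. So the lift of $\mu_*\alpha$ vanishes in $\pi_{2q}\W_1$.
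\end{proof}

\subsection{A computation over the Steenrod algebra}

For an $\A$-module $B$, put $\Ext^2(B)=\Ext^2_\A(\F_2,B)$, computed with degree preserving maps. Let $\Phi B$ be the double of $B$. Its degrees are twice those of $B$, the operation $\Sq^{2m}$ acts on it as $\Sq^m$ acts on $B$, and odd squares act by zero.

Let $E\subset\A$ be the exterior algebra on the Milnor primitives. Then $\A/\!/E$ is the double of $\A$. Restriction along $\A\to\A/\!/E$ therefore gives a natural map $\Ext^2(B)\to\Ext^2(\Phi B)$.

\begin{lemma}\label{inflate}
If $B$ vanishes in degree $1$, then $\Ext^2(B)\to\Ext^2(\Phi B)$ is onto.
\end{lemma}

\begin{proof}
The map is an edge homomorphism of the change of rings spectral sequence
$$\Ext^p_{\A/\!/E}\bigl(\Tor^E_s(\F_2,\F_2),\Phi B\bigr)\Longrightarrow\Ext^{p+s}_\A(\F_2,\Phi B).$$
We must show that the terms with $(p,s)=(1,1)$ and $(0,2)$ vanish. The module $\Tor^E_s$ is dual to the space of forms of degree $s$ in variables $q_0,q_1,\dots$, where $\deg(q_a)=2^{a+1}-1$. The coaction is $q_a\mapsto\sum_{b\leq a}\xi_{a-b}^{2^{b+1}}\otimes q_b$, with $\xi_0=1$.

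For $s=1$ the module is concentrated in odd degrees, so the first term vanishes. For $s=2$, the coefficient of $q_0^2$ in the coaction on $q_aq_b$ is $\xi_a^2\xi_b^2$. These monomials are linearly independent, so $q_0^2$ is the only nonzero primitive quadratic form. Dually, $\Tor_2^E$ is generated by one element of degree $2$. As $\Phi B$ vanishes in degree $2$, the second term vanishes too.
\end{proof}

Let $A_k$ be the module with basis $t,t^2,\dots,t^k$, where $t^a$ has degree $a+1$ and $\Sq^mt^a=\binom am t^{a+m}$. Thus $\Phi A_k=\Sigma^2\widetilde H^*(\CP^k)$. For $2^r-1\leq k$, let $\rho_r\colon A_k\to\Sigma^{2^r}\F_2$ take the coefficient of $t^{2^r-1}$. This is a module map, since $\binom am$ is even whenever $a+m=2^r-1$ and $m>0$.

\begin{lemma}\label{halve}
If $r\geq 1$ and $k\geq 3\cdot 2^{r-1}-1$, then $\rho_r$ and $\Phi\rho_r$ both induce zero on $\Ext^2$.
\end{lemma}

\begin{proof}
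By Lemma~\ref{inflate} and naturality, the claim for $\rho_r$ implies the claim for $\Phi\rho_r$. We use induction on $r$.

For $r=1$, the map $\rho_1$ factors through $A_2$, which is the extension of $\Sigma^2\F_2$ by $\Sigma^3\F_2$ with class $h_0$. The only nonzero element of $\Ext^2(\Sigma^2\F_2)$ is $h_0^2$. It does not lift to $\Ext^2(A_2)$, because $h_0^3\neq 0$.

For $r\geq 2$, put $k'=\lfloor (k-1)/2\rfloor$, so that $k'\geq 3\cdot 2^{r-2}-1$. Define $A_k\to\Phi A_{k'}$ by sending $t^{2a+1}$ to $t^a$ for $a\geq 1$, and all other basis elements to zero. This is a module map, since $\binom{2a}{2m+1}\equiv 0$ and $\binom{2a+1}{2m}\equiv\binom am$ modulo $2$. Its composite with $\Phi\rho_{r-1}$ is $\rho_r$, and the induction hypothesis applies.
\end{proof}

\subsection{The remaining invariant}

\begin{proposition}\label{neartop}
Let $N$ be a closed smooth manifold, and let $f\colon N\to\CP^k$ be a homotopy equivalence which preserves Pontryagin classes. If $2^r-1\leq k$, then $s_{2^r-1}(f)=0$ unless $2^r\leq k\leq 3\cdot 2^{r-1}-2$.
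\end{proposition}

\begin{proof}
If $k\leq 2$, then $f$ is homotopic to a homeomorphism, by Freedman's theorem \cite{FQ} when $k=2$. So let $k\geq 3$, and put $q=2^r-1$. If $k=q$, then $s_q(f)$ is the surgery obstruction of a homotopy equivalence, and vanishes. We may thus assume that $k\geq 3\cdot 2^{r-1}-1$.

The smooth normal invariant of $f$ has finite order. By Brumfiel \cite{Bf}, the torsion subgroup of $[\CP^k,G/O]$ is the image of $[\CP^k,SG]$, so $f$ is covered by a bundle map $\nu_N\to\nu_{\CP^k}$. Under Atiyah duality, the bordism class of this normal map is a stable cohomotopy class $1+\alpha$, with $\alpha\colon\Sigma^\infty\CP^k\to S^0$. The group $\widetilde H^m(\CP^k)$ vanishes for $m=2^a-1$, $a\geq 0$. Hence the lines $0$ and $1$ of the Adams spectral sequence vanish in the degree of $\alpha$. So $\alpha$ has filtration at least $2$, and is represented by a class $\psi\in\Ext^2(\Phi A_k)$.

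Let $T$ be the Thom spectrum of $\nu=\nu_{\CP^q}$. The normal map which defines $s_q(f)$ has class $[\CP^q]+\alpha'\in\pi_{2q}T$, where $\alpha'$ is dual to the restriction of $\alpha$. Since $w(\nu)=(1+x)^{-2^r}=1$, there is a map $\mu\colon T\to\W$ as in Proposition~\ref{brown}. For the same reason, $H^*MO\to H^*T$ factors through the inclusion $\iota\colon\F_2\to H^*T$ of the Thom class.

The dual of $\iota$ is the projection of $H^*(\CP^q)$ onto its top degree. So $\iota^*$ sends the class representing $\alpha'$ to $(\Phi\rho_r)_*\psi$, which is zero by Lemma~\ref{halve}. By Lemma~\ref{tower}, $\mu_*\alpha'=0$. Proposition~\ref{brown} now shows that $s_q(f)$ equals the Kervaire obstruction of the identity of $\CP^q$, which is zero.
\end{proof}

In the situation of Proposition~\ref{neartop}, put $\epsilon(N)=s_{2^r-1}(f)$ if $2^r\leq k\leq 3\cdot 2^{r-1}-2$, and put $\epsilon(N)=0$ if $k\notin\E$. Up to homotopy, $f$ is unique except for composition with complex conjugation. So $\epsilon(N)\in\Z_2$ depends only on the homeomorphism type of $N$.

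\begin{corollary}\label{epsilon}
Let $f\colon N\to\CP^k$ and $f'\colon N'\to\CP^k$ be as in Proposition~\ref{neartop}.
\begin{enumerate}
\item If $\epsilon(N)=\epsilon(N')$, then $\eta(f)=\eta(f')$, and there is a homeomorphism $\theta\colon N\to N'$ with $f'\theta\simeq f$.
\item If $k=2i+1$, then $\eta(f)^*\kappa$ is divisible by $x^{i+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $k\leq 2$ both maps are homotopic to homeomorphisms. Let $k\geq 3$. In (1), the normal invariants agree by Proposition~\ref{neartop} and Lemmas~\ref{bmm} and \ref{detect}. The topological surgery exact sequence \cite{KS} gives $\theta$, as $L_{2k+1}(1)=0$. In (2), the inequality $2^r-1\leq i$ implies $k>3\cdot 2^{r-1}-2$. So $s_a(f)=0$ for all odd $a\leq i$, and the claim follows from \eqref{sullivan}.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{proofA}

In this section the action is semifree. If a fixed component is a point, then $M$ is a linear $\CP^n$ by Delzant's theorem \cite{D}. We therefore assume that $i,j\geq 1$.

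\subsection{The reduced space}

Let $P$ be the reduced space at a regular value of the moment map. The gradient flow identifies $P$ with the projectivized normal bundle of $X$, and also with that of $Y$. It identifies $M/S^1$ with the double mapping cylinder of the two projections
$$X\xleftarrow{\ p_X\ }P\xrightarrow{\ p_Y\ }Y .$$
By the Duistermaat--Heckman theorem, there are generators of $H^2(X;\Z)$ and $H^2(Y;\Z)$ whose pullbacks $x$ and $y$ to $P$ satisfy
\begin{equation}\label{euler}
e=y-x ,
\end{equation}
where $e$ is the Euler class of the circle bundle over $P$; see \cite[Section 3]{LOS}. We may change the signs of both generators, so it does not matter which component is the minimum. Let $f_X\colon X\to\CP^i$ and $f_Y\colon Y\to\CP^j$ be the homotopy equivalences given by these generators, and put
$$g=(f_Xp_X,\ f_Yp_Y)\colon P\to\CP^i\times\CP^j .$$

\begin{lemma}\label{reduced}
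The map $g$ is a homotopy equivalence which preserves Pontryagin classes. Moreover, $p_X$ is the projectivization of a stably trivial complex vector bundle $F$, whose hyperplane bundle has first Chern class $y$. The same holds with the roles of $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{euler}, $y$ restricts to a generator on each fiber of $p_X$. So $1,y,\dots,y^j$ is a basis of $H^*(P;\Z)$ over $H^*(X;\Z)$. As $P$ is simply connected, $g$ is a homotopy equivalence.

Conjugate the normal bundle of $X$ if necessary, and tensor it with a line bundle. This gives a bundle $F$ with $P=\PP(F)$ whose hyperplane class is $y$. In the relation $\sum_m c_m(F)y^{j+1-m}=0$, the term $y^{j+1}$ vanishes. Hence $c(F)=1$. Since $X$ is homotopy equivalent to a complex with only even cells, $F$ is stably trivial. It follows that $p(P)=p(X)(1+y^2)^{j+1}$.
\end{proof}

\subsection{The splitting invariants of the reduced space}

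\begin{proposition}\label{split}
Let $a\leq i$ and $b\leq j$, with $a+b$ odd. Then
$$s_{a,b}(g)=\begin{cases}s_{a,b}(f_X\times\id_{\CP^j})&\text{if }a<b,\\ s_{a,b}(\id_{\CP^i}\times f_Y)&\text{if }a>b.\end{cases}$$
Consequently, $\eta(g)$ depends only on $i$, $j$, $\epsilon(X)$ and $\epsilon(Y)$.
\end{proposition}

\begin{proof}
By symmetry, we may assume that $a<b$. Choose an isomorphism $F\oplus\C^l\cong\C^{j+1+l}$. It embeds $P$ in $X\times\CP^{j+l}$ as the transverse zero set of a section of $H^{\oplus l}$. The submanifold $X\times\CP^j$ is another such zero set. A generic homotopy between the two sections gives a bordism
$$W\subset X\times\CP^{j+l}\times[0,1]$$
from $P$ to $X\times\CP^j$.

Write $H_1$ and $H_2$ for the hyperplane bundles of the two factors of $\CP^i\times\CP^\infty$. Let $\xi_X$ be the stable bundle on $\CP^i$ with $f_X^*\xi_X=\nu_X$. The bordism $W$ maps to $\CP^i\times\CP^\infty$, and $\nu_W$ is the pullback of $\xi_X-(j+1)H_2$. At the two ends this map is homotopic to $g$ and to $f_X\times\id$, respectively. After a homotopy, it is equal to them.

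Make the first coordinate of the map transverse to $\CP^a$. Intersect the preimage of $\CP^a$ with the zero set of a generic section of $H_2^{\oplus(j-b)}$, chosen at both ends to be the pullback of the linear section defining $\CP^b\subset\CP^j$. The result is a bordism between the two normal maps to $\CP^a\times\CP^b$ whose obstructions we want to compare. It is a bordism over
$$B=\CP^a\times\CP^\infty,\qquad \xi=\xi_X+(i-a)H_1-(b+1)H_2 .$$
Put $q=a+b$. By Proposition~\ref{brown}, it suffices to show that $v_{q+1}(\xi)=0$ in $H^{q+1}(B;\F_2)$.

Stiefel--Whitney classes are homotopy invariants, so $w(-\xi)=(1+x)^{a+1}(1+y)^{b+1}$. Therefore
$$v(\xi)=v(\CP^a)\cdot\sum_{\beta\geq 0}c_\beta y^\beta,\qquad\text{where}\quad \sum_{\beta\geq 0}c_\beta y^\beta=\Sq^{-1}(1+y)^{b+1}.$$
The last series restricts to the Wu class of $\CP^b$, so $c_\beta=0$ for $b/2<\beta\leq b$. Likewise, $v(\CP^a)$ involves only powers $x^\alpha$ with $\alpha\leq a/2$. A term $x^\alpha y^\beta$ of $v_{q+1}(\xi)$ has $\alpha+\beta=(a+b+1)/2$. From $\alpha\leq a/2$ we get $\beta>b/2$, and from $a<b$ we get $\beta\leq b$. So no such term occurs.

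For the last claim, note that $\eta(f_X\times\id)$ is the pullback of $\eta(f_X)$, which depends only on $\epsilon(X)$ by Corollary~\ref{epsilon}. The same holds for $Y$. Thus all the splitting invariants of $g$ are determined by $\epsilon(X)$ and $\epsilon(Y)$. As $\eta(g)$ is rationally trivial, Lemma~\ref{detect} applies.
\end{proof}

\subsection{Block surgery}

The next lemma is an application of the block surgery of Casson and Quinn; see \cite{Ca}, \cite{Q} and \cite{BLR}.

\begin{lemma}\label{block}
Let $X$ be a closed smooth manifold which is homotopy equivalent to $\CP^i$. Let $p\colon P\to X$ and $p'\colon P'\to X$ be topological fiber bundles with fiber $\CP^j$, where $j\geq 1$. Let $h\colon P\to X\times\CP^j$ and $h'\colon P'\to X\times\CP^j$ be fiber homotopy equivalences with $\eta(h)=\eta(h')$. Then there is a homeomorphism $\beta\colon P\to P'$ with $h'\beta\simeq h$, which extends to a homeomorphism between the mapping cylinders of $p$ and $p'$ taking $X$ to $X$.
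\end{lemma}

\begin{proof}
Triangulate $X$. Block bundles with fiber $\CP^j$ and a fiber homotopy trivialization are classified by the space $\mathcal S=G(\CP^j)/\widetilde{\Top}(\CP^j)$. Here $G$ denotes self-homotopy equivalences, and $\widetilde{\Top}$ denotes block homeomorphisms. The normal invariant defines a map
$$\eta\colon\mathcal S\to\mathcal N=\operatorname{Map}(\CP^j,G/\Top).$$
The pairs $(P,h)$ and $(P',h')$ are classified by maps $\gamma,\gamma'\colon X\to\mathcal S$ with $\eta\gamma\simeq\eta\gamma'$. We claim that $\gamma\simeq\gamma'$.

The space $\mathcal S$ is connected, since every self-homotopy equivalence of $\CP^j$ is homotopic to a homeomorphism. An element of $\pi_{2m}\mathcal S$ is represented by a self-homotopy equivalence of $D^{2m}\times\CP^j$ which is a homeomorphism on the boundary. Let $m\geq 1$, and suppose that its normal invariant vanishes. Since $L_{2m+2j+1}(1)=0$, surgery and the $h$-cobordism theorem show that it is homotopic to a homeomorphism, relative to the boundary. This uses \cite{KS}, and \cite{FQ} when $m=j=1$. So $\pi_{2m}\mathcal S\to\pi_{2m}\mathcal N$ is injective.

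Now replace $X$ by the homotopy equivalent complex $\CP^i$, and suppose that $\gamma$ and $\gamma'$ agree on $\CP^{m-1}$. On $\CP^m$ they differ by some $\delta\in\pi_{2m}\mathcal S$. The group-like $H$-space $\mathcal N$ has no odd homotopy groups. Hence $[\Sigma\CP^{m-1}_+,\mathcal N]=0$, and $\pi_{2m}\mathcal N$ acts freely on $[\CP^m,\mathcal N]$. It follows that $\eta_*\delta=0$, so $\delta=0$. The claim follows by induction.

We obtain an isomorphism of block bundles $\beta\colon P\to P'$ with $h'\beta\simeq h$. It is a homeomorphism which takes $p^{-1}(\sigma)$ onto $p'^{-1}(\sigma)$ for every simplex $\sigma$. Write $c\CP^j$ for the cone on $\CP^j$. The part of either mapping cylinder over $\sigma$ is $\sigma\times c\CP^j$. This is the cone on
$$(\partial\sigma\times c\CP^j)\cup(\sigma\times\CP^j),$$
and the copy of $\sigma$ in $X$ is the subcone on $\partial\sigma$. We can therefore extend $\beta$ radially, one simplex at a time, in order of increasing dimension.
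\end{proof}

\subsection{Proof of Theorem~\ref{A}}

\begin{proof}[Proof of Theorem~\ref{A}]
An equivariant homeomorphism preserves fixed point sets. For the converse, let $M$ and $M'$ have homeomorphic fixed point sets, and use primes for the data of $M'$. Label the components so that $X\cong X'$ and $Y\cong Y'$. Then $\epsilon(X)=\epsilon(X')$ and $\epsilon(Y)=\epsilon(Y')$. By Proposition~\ref{split}, $\eta(g)=\eta(g')$. By Corollary~\ref{epsilon}, there is a homeomorphism $\theta\colon X\to X'$ with $f_{X'}\theta\simeq f_X$.

Regard $P'$ as a bundle over $X$ by means of $\theta$, and put
$$h=(p_X,\ f_Yp_Y),\qquad h'=(\theta^{-1}p_{X'},\ f_{Y'}p_{Y'}).$$
These are fiber homotopy equivalences to $X\times\CP^j$. Their composites with $f_X\times\id$ are homotopic to $g$ and $g'$. By the composition formula for normal invariants, $\eta(h)=\eta(h')$. Lemma~\ref{block} gives a homeomorphism $\beta_X\colon P\to P'$, with $g'\beta_X\simeq g$, which extends over the mapping cylinders of $p_X$ and $p_{X'}$. In the same way we get $\beta_Y\colon P\to P'$, with $g'\beta_Y\simeq g$, which extends over the other two mapping cylinders.

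In particular, $\beta_X\simeq\beta_Y$. A homotopy between them gives a homotopy equivalence $P\times[0,1]\to P'\times[0,1]$ which is a homeomorphism on the boundary. These manifolds are simply connected, of dimension at least $5$. The group of relative normal invariants is $[\Sigma P'_+,G/\Top]$. It vanishes, because $P'$ has no odd cohomology and $G/\Top$ has no odd homotopy groups. In the topological category, the surgery groups of the trivial group act trivially on structure sets \cite{KS}. So there is a homeomorphism $P\times[0,1]\to P'\times[0,1]$ which restricts to $\beta_X$ and $\beta_Y$ at the two ends.

The three pieces fit together to a homeomorphism $M/S^1\to M'/S^1$ which preserves the images of the fixed point sets. By \eqref{euler}, it preserves the Euler classes of the circle bundles over their complements. It therefore lifts to an equivariant homeomorphism between the free parts of $M$ and $M'$. Every fixed point has a basis of invariant neighborhoods, so this lift and its inverse extend continuously over the fixed point sets.
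\end{proof}

\section{Proof of Theorem~\ref{B}}\label{proofB}

We need one more vanishing result. We keep the notation of Section~\ref{proofA}.

\begin{lemma}\label{sphere}
If the action is semifree and $j=1$, then $\epsilon(X)=0$.
\end{lemma}

\begin{proof}
We may assume that $i\in\E$, so that $\epsilon(X)=s_q(f_X)$ with $q=2^r-1\geq 3$. Let $L$ be the line bundle on $P$ with $c_1(L)=y$. Since $g$ is a homotopy equivalence, $p_X$ has a smooth section $\sigma$ for which $p_Y\sigma$ is null-homotopic. It corresponds to a trivial line subbundle of the rank two bundle $F$. The quotient is trivial as well, since $c_1(F)=0$. Hence $\sigma(X)$ is the transverse zero set of a section of $L$.

As $Y$ is a two-sphere, a fiber $X_1\cong\CP^i$ of $p_Y$ is also such a zero set. Let $W\subset P\times[0,1]$ be the bordism from $\sigma(X)$ to $X_1$ given by a generic homotopy of sections, and map it to $\CP^i\times\CP^1$ by $g$. After a homotopy, both ends map to $\CP^i\times\{\mathrm{pt}\}$. One end maps by $f_X$. The other maps by a homotopy equivalence $X_1\to\CP^i$, which is homotopic to a diffeomorphism.

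Take the transverse preimage of $B=\CP^q\times\CP^1$. This is a bordism over $B$ whose normal bundle is pulled back from a bundle $\xi$ with $w(-\xi)=(1+x)^{q+1}(1+y)=1+y$. Since $q+1\geq 4$, we have $v_{q+1}(\xi)=0$. By Proposition~\ref{brown} the two ends have the same Kervaire obstruction, so $s_q(f_X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Corollary~\ref{epsilon} and Theorem~\ref{A}, the equivariant homeomorphism type of $M$ is determined by $i$, $j$ and the pair $(\epsilon(X),\epsilon(Y))\in\Z_2\times\Z_2$. This proves (1).

The linear action has the pair $(0,0)$. If neither $i$ nor $j$ lies in $\E$, then so does $M$. If $\min(i,j)=1$, the same follows from Lemma~\ref{sphere}. If $\min(i,j)=0$, we use Delzant's theorem. Finally, if $\dim(M)\leq 12$, then $i+j\leq 5$, and the only pairs which meet $\E$ are $\{4,0\}$ and $\{4,1\}$.
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{proofC}

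Now let the action be non-semifree, so that $n=2i+1\geq 3$.

\subsection{The quotient by the involution}

Put $\bar M=M/\Z_2$, let $\pi\colon M\to\bar M$ be the projection, and put $\bar Z=\pi(Z)$. Since $Z$ has codimension $2$, squaring in the normal direction makes $\bar M$ a smooth oriented manifold. The normal line bundle of $\bar Z$ is the square of that of $Z$.

\begin{lemma}\label{quotient}
There is a homotopy equivalence $f\colon\bar M\to\CP^n$ which preserves Pontryagin classes. For $L=f^*H$, there is a section $s$ of $L^{\otimes 2}$, transverse to the zero section, such that $M$ is homeomorphic to
$$M_s=\{t\in L\mid t^2=s\}.$$
\end{lemma}

\begin{proof}
Like $M$, the manifold $\bar M$ is the union of two disk bundles of rank $2i+2$, over $X$ and over $Y$. So it is simply connected, and it has the integral cohomology groups of $\CP^n$. Both $H^2(\bar M;\Z)$ and $H^2(M;\Z)$ restrict isomorphically to $H^2(X;\Z)$. Hence a generator $\bar x$ of the first group pulls back to $x$. The class $x^n$ is twice a generator and $\pi$ has degree $2$, so $\bar x^n$ is a generator. Then every power $\bar x^m$ with $m\leq n$ is a generator, and $\bar x$ defines a homotopy equivalence $f$.

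Restricting to $X$ and using Theorem~\ref{known}, we see that the class dual to $\bar Z$ is $\pm2\bar x$. So $\bar Z$ is the transverse zero set of a section $s$ of $L^{\otimes 2}$. Both $M$ and $M_s$ are double covers of $\bar M$ branched along $\bar Z$. The fundamental group of $\bar M\setminus\bar Z$ is normally generated by meridians, so there is only one such cover. Thus $M\cong M_s$ over $\bar M$.

The embedding of $M_s$ in the total space of $L$ shows that $TM_s\oplus\pi^*L^{\otimes 2}\cong\pi^*(T\bar M\oplus L)$. Rational Pontryagin classes are topological invariants, and $p(M)=(1+x^2)^{n+2}(1+4x^2)^{-1}$. It follows that $\pi^*p(\bar M)=(1+x^2)^{n+1}$. As $\pi^*$ is injective, $f$ preserves Pontryagin classes.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

We use the following theorem of Kreck \cite[Theorem D]{K}, in the topological category, as in \cite{FW}. Let $n\geq 3$ be odd. Two closed simply connected $2n$-manifolds with the same Euler characteristic are homeomorphic if they have bordant normal $(n-1)$-smoothings in a common normal $(n-1)$-type.

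\begin{proof}[Proof of Theorem~\ref{C}]
Let $\xi=H^{\otimes 2}-(n+2)H$ over $\CP^\infty$. By a \emph{$\xi$-structure} on a topological manifold, we mean a map to $\CP^\infty$ together with an isomorphism between the stable normal bundle and the pullback of $\xi$. We will show that $M_s$ and the quadric $Q$ have bordant $\xi$-structures whose maps to $\CP^\infty$ are given by generators of $H^2$.

As in the proof of Proposition~\ref{neartop}, cover $f$ by a bundle map $\nu_{\bar M}\to\nu_{\CP^n}$. This gives $M_s$ a $\xi$-structure. The quadric is $Q=\{t\in H\mid t^2=s_0\}$, where $s_0$ is a nondegenerate quadratic form, viewed as a section of $H^{\otimes 2}$ over $\CP^n$. Make $f$ transverse to the zero set of $s_0$, and put $s_1=f^*s_0$. A generic path of sections from $s$ to $s_1$ gives a bordism of $\xi$-structures from $M_s$ to $M_{s_1}$.

The manifold $M_{s_1}$ is the transverse fiber product of $f$ and $\pi_0\colon Q\to\CP^n$. So $M_{s_1}\to Q$ is a normal map of degree one, with normal invariant $\pi_0^*\eta(f)$. This invariant is rationally trivial. By Corollary~\ref{epsilon}(2), its class $\kappa$ is divisible by $x^{i+1}$. But $x^{i+1}=2y$ vanishes in $H^*(Q;\F_2)$. Since $Q$ has a decomposition into even cells, Lemma~\ref{detect} gives $\pi_0^*\eta(f)=0$. Hence $M_{s_1}$ is topologically bordant to $Q$, where $Q$ carries its standard map to $\CP^\infty$ and some $\xi$-structure.

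Let $B\Top\langle n+1\rangle$ be the $n$-connected cover of $B\Top$. Consider the fibration
$$B=\CP^\infty\times B\Top\langle n+1\rangle\longrightarrow B\Top$$
given by the Whitney sum of $\xi$ and the universal bundle. A $\xi$-structure gives a lift of the stable normal bundle to $B$. By the cohomology ring in Theorem~\ref{known} and the Hurewicz theorem, the maps from $M_s$ and $Q$ to $\CP^\infty$ are $n$-connected. So $B$ is the normal $(n-1)$-type of both manifolds, and their lifts are bordant normal $(n-1)$-smoothings. Both have Euler characteristic $n+1$. By Kreck's theorem, $M\cong M_s$ is homeomorphic to $Q$.
\end{proof}

\section{Discussion and a question}\label{discussion}

By Theorem~\ref{B}, the finitely many smooth semifree actions of \cite{LOS} with given $i$ and $j$ are smooth structures on at most four topological actions. Our construction gives no control over these smooth structures, since the coning in Lemma~\ref{block} is not smooth. The difference is a real one even without the action: Hou, Kong and Xu \cite{HKX} show that $\CP^n$ has exotic smooth structures for a set of dimensions of density one.

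We used the symplectic form only through Theorem~\ref{known}, Delzant's theorem and the description of the reduced space. It may impose further conditions on the invariants $\epsilon(X)$ and $\epsilon(Y)$. The first case that we leave open is $\{i,j\}=\{4,2\}$. This is related to the problem, raised by Zhou \cite{Z}, of promoting homotopy equivalences between symplectic manifolds and $\CP^n$ to homeomorphisms.

\begin{question}
Under Assumption~\ref{conditions}, are $X$ and $Y$ always homeomorphic to complex projective spaces? If the action is not semifree, can the homeomorphism in Theorem~\ref{C} be chosen to be equivariant?
\end{question}

By Theorem~\ref{A}, a positive answer to the first part would remove the exceptions from Theorem~\ref{B}.

\end{document}
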